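\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\title{Rigid Multiview Varieties by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
Joswig, Kileel, Sturmfels and Wagner gave $9\binom{n}{2}^2$ octic equations
for the pictures that $n$ cameras take of two points at distance one.
We derive their theorem from Cramer's Rule and one dimension count.
The proof is the same for all $n$, uses no computer, and needs no
hypothesis on the position of the cameras.
\end{abstract}

\maketitle

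\section{Introduction}

A basic problem in multiview geometry \cite{HZ} is to decide, by polynomial
equations, whether several pictures can show the same scene. This note
concerns scenes that consist of two points at a known distance.

We fix $n\geq 2$ \emph{cameras}, that is, real $3\times 4$-matrices
$A_1,\ldots,A_n$ of rank~$3$. Points and varieties are taken over $\CC$.
The \emph{focal point} $f_j\in\PP^3$ is given by $A_jf_j=0$. A tuple
$u=(u_1,\ldots,u_n)\in(\PP^2)^n$ has the \emph{back-projected lines}
\[
 L_j(u)\,=\,\{X\in\PP^3 \,:\, u_j\times A_jX=0\},\qquad j=1,\ldots,n.
\]
Away from the focal points we have the map
$\phi_A(X)=(A_1X,\ldots,A_nX)$. The closure of its image in $(\PP^2)^n$ is
the \emph{multiview variety} $V_A$. Generators for its ideal $I_A$ are known
\cite{APT,AST}, but we shall not need them.

Two world points $X$ and $Y$ at distance one form a zero of
\[
 Q(X,Y)\,=\,\sum_{i=0}^2\,(X_iY_3-Y_iX_3)^2\,-\,X_3^2Y_3^2 .
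\]
Let $\psi_A$ be the restriction of $\phi_A\times\phi_A$ to the hypersurface
$V(Q)\subset\PP^3\times\PP^3$, and let $J_A\subset\RR[u,v]$ be the
multihomogeneous ideal of its image. The closure $V(J_A)$ of that image is the
\emph{rigid multiview variety}. It was introduced by Joswig, Kileel, Sturmfels
and Wagner \cite{JKSW}; see also the survey \cite{KK}. Their main result
\cite[Theorem~7]{JKSW} says that $9\binom n2^2$ octics define $V(J_A)$ inside
$V_A\times V_A$, provided the focal points are in general position.

The only proof known to us is the original one. It classifies the points of
$V_A$ that cannot be triangulated, separately for $n=2$ and $n\geq 3$. It then
places two exceptional threefolds in $V(J_A)$ by an argument with generic
points, and it finally treats the triangulable points. It uses $441$ octics
for any two pairs of cameras; the number nine comes from computations with
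random cameras.

We work instead on the closure of the graph of $\phi_A$, where every view comes
with a world point. The classification, the generic points, the computations
and the general position hypothesis all become unnecessary. The argument also
covers the case where a triangulated point is a focal point, so that $\psi_A$
is undefined. That case is not discussed in \cite{JKSW}, and
Example~\ref{ex:focal} shows that it requires proof.

The octics are those of \cite{JKSW}, and so is the idea of intersecting a
sphere with the line through the focal points. For distinct focal points, the
closure of the graph is the blow-up of $\PP^3$ at these points. Lieblich and
Van Meter \cite[\S2]{LV} use it to study $V_A$, and they note that its fibers
over $V_A$ are points or lines. Our dimension count is the usual way of showing
that the total transform of a hypersurface equals its strict transform.
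We quote two textbook facts \cite[\S I.5.2, \S I.6.2]{Sha}: the image of a
projective variety under a morphism is closed, and every component of the zero
set of one equation in an irreducible variety of dimension $d$ has dimension at
least $d-1$.

Section~\ref{sec:pair} recalls triangulation from two views, and
Section~\ref{sec:main} states and proves the theorem.
Section~\ref{sec:more} contains complements that are not used in that proof.

\section{A Pair of Cameras}\label{sec:pair}

For $j<k$, triangulation is governed by the $6\times 6$-matrix
\[
 B^{jk}\,=\,\begin{bmatrix} A_j & u_j & 0\\ A_k & 0 & u_k\end{bmatrix}.
\]
Deleting row $i$ leaves a $5\times 6$-matrix $B^{jk}_i$. By Cramer's Rule, its
vector of signed maximal minors spans its kernel if the rank is $5$, and is
zero otherwise. We write $x^{jk}_i(u)$ for the first four entries of this
vector. They are bilinear in $(u_j,u_k)$. The notation for $x^{jk}_i(u)$ in
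\cite{JKSW} is $\widetilde{\wedge}_5B^{jk}_i$.

\begin{lem}\label{lem:cramer}
Let $X\in L_j(u)\cap L_k(u)$. Then every $x^{jk}_i(u)$ is a scalar multiple
of $X$. If $L_j(u)\neq L_k(u)$, then the scalar is nonzero for some $i\leq 3$.
\end{lem}

\begin{proof}
Since $u_j,u_k\neq 0$, taking the first four entries identifies
$\ker B^{jk}$ with the vector space underlying $L_j(u)\cap L_k(u)$. So $X$
extends to a vector in the kernel of each $B^{jk}_i$, and Cramer's Rule gives
the first claim. If the lines differ, then $B^{jk}$ has rank $5$. Its last
three rows are independent, as $A_k$ has rank~$3$. Hence one of the first three
rows can be deleted without lowering the rank.
\end{proof}

\section{The Octic Equations}\label{sec:main}

Substituting the triangulation formulas into $Q$ gives polynomials of degree
$(2,2,2,2)$ in $(u_j,u_k,v_l,v_m)$. Here is the theorem of \cite{JKSW}, with
the equations made explicit and the hypothesis removed.

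\begin{thm}\label{thm:main}
For arbitrary cameras $A_1,\ldots,A_n$, the rigid multiview variety $V(J_A)$ is
the zero set in $V_A\times V_A$ of the $9\binom n2^2$ octics
\begin{equation}\label{eq:octics}
 Q\bigl(x^{jk}_i(u),\,x^{lm}_r(v)\bigr),
 \qquad j<k,\quad l<m,\quad 1\leq i,r\leq 3 .
\end{equation}
\end{thm}

The proof uses the symmetry $Q(X,Y)=Q(Y,X)$ and the fact that
\begin{equation}\label{eq:nonzero}
 \text{none of the quadratic forms } Q(f_j,\,\cdot\,) \text{ is identically zero.}
\end{equation}
This holds for any real point $X$ in place of $f_j$: the coefficient of $Y_0^2$
in $Q$ is $X_3^2$, and for $X_3=0$ we have $Q=(X_0^2+X_1^2+X_2^2)\,Y_3^2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cramer}, the value of each octic at $\psi_A(X,Y)$ is a
multiple of $Q(X,Y)=0$. So the octics vanish on $V(J_A)$.

Let $\Gamma\subset\PP^3\times(\PP^2)^n$ be the closure of the graph of
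$\phi_A$. This irreducible threefold projects onto $V_A$, and its points
$(X,u)$ satisfy $X\in L_j(u)$ for all~$j$. Every component of
\[
 D\,=\,\bigl\{(X,u,Y,v)\in\Gamma\times\Gamma \,:\, Q(X,Y)=0\bigr\}
\]
has dimension at least $5$. The locus $X=f_j$ in $D$ is the product
$\{X=f_j\}\times\{Q(f_j,Y)=0\}$. By \eqref{eq:nonzero}, both factors are proper
closed subsets of $\Gamma$, so this locus has dimension at most $2+2=4$. The
same goes for $Y=f_j$. Hence the complement of all these loci is dense in $D$.
On it we have $(u,v)=\psi_A(X,Y)$. Therefore $D$ projects into $V(J_A)$.

It remains to lift a common zero $(u,v)\in V_A\times V_A$ of the octics to $D$.
Choose $(X,u)$ and $(Y,v)$ in $\Gamma$. If $u$ and $v$ each have two distinct
back-projected lines, then by Lemma~\ref{lem:cramer} some octic takes the value
$c\,Q(X,Y)$ with $c\neq0$, so $Q(X,Y)=0$. Otherwise all back-projected lines
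of $u$, say, equal one line $L$. Then $\phi_A$ sends every non-focal point of
$L$ to $u$, so $L\times\{u\}\subset\Gamma$, and we replace $X$ by a zero of the
quadratic form $Q(\,\cdot\,,Y)$ on $L$.
\end{proof}

The theorem is also phrased in \cite{JKSW} in terms of radicals. Write
$Q(X,Y)=T(X,X,Y,Y)$, where $T$ is quadrilinear and symmetric in its first two
and in its last two arguments. Let $H_A$ be the ideal generated by all
\begin{equation}\label{eq:polarized}
 T\bigl(x^{jk}_{i}(u),\,x^{jk}_{i'}(u),\,x^{lm}_{r}(v),\,x^{lm}_{r'}(v)\bigr).
\end{equation}
It contains the octics \eqref{eq:octics}, and it lies in $J_A$ by
Lemma~\ref{lem:cramer}.

\begin{cor}\label{cor:radical}
We have $J_A=\sqrt{H_A+I_A(u)+I_A(v)}$.
\end{cor}

\begin{proof}
The radical ideal $J_A$ contains the sum. By the Nullstellensatz, we must show
that every multihomogeneous $G\in J_A$ vanishes at every zero
$(u,v)\in\CC^{6n}$ of the sum. The only new feature is that some vectors $u_j$
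or $v_j$ may be zero. If $G$ involves one of them, then $G(u,v)=0$. If not,
discard these vectors and their cameras. What remains of $u$ and $v$ lies in
the two smaller multiview varieties, since their ideals are contained in $I_A$.
The proof of Theorem~\ref{thm:main} applies equally when $X$ and $Y$ have
different lists of cameras; for an empty list, take $\Gamma=\PP^3$ and any
line $L$. So the shortened point lies in the closure of the corresponding image
of $V(Q)$. There $G$ vanishes, because the domain of $\psi_A$ is dense in
$V(Q)$.
\end{proof}

\section{Minimal Generators and Other Constraints}\label{sec:more}

The computations in \cite{JKSW} find nine minimal generators of $J_A$ in each
of the degrees of \eqref{eq:octics}, for up to five generic cameras. This too
can be proved by hand, for all $n$.

\begin{prop}\label{prop:nine}
Suppose that the focal points are distinct. Every minimal multihomogeneous
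generating set of $J_A$ has nine elements of degree $(2,2,2,2)$ in
$(u_j,u_k,v_l,v_m)$, for all $j<k$ and $l<m$. These $9\binom n2^2$ generators
cut out $V(J_A)$ in $V_A\times V_A$.
\end{prop}

\begin{proof}
Put $I=I_A(u)+I_A(v)$. The form $Q$ is irreducible, since it is divisible by
neither $X_3$ nor $Y_3$, and $X_3=Y_3=1$ turns it into an irreducible quadric.
For multihomogeneous $G$, let $G^*$ be the result of substituting $u_j=A_jX$
and $v_j=A_jY$ for all $j$. Then $G\in I$ means $G^*=0$, and $G\in J_A$ means
that $Q$ divides $G^*$. So $G\mapsto G^*/Q$ is injective on each graded piece
of $J_A/I$.

Let $G\in J_A\setminus I$ involve only $(u_j,u_k,v_l,v_m)$, with degree
$(a,b,c,d)\leq(2,2,2,2)$. For general $Y$, the quotient $G^*/Q$ is a nonzero
form of degree $a+b-2$ in $X$. It vanishes to order at least $a$ at $f_j$ and
at least $b$ at $f_k$, because $G^*$ does and \eqref{eq:nonzero} holds. This
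forces $a=b=2$, and the form lies in $\Sym_2(W_{jk})$, where $W_{jk}$ is the
two-dimensional space of linear forms vanishing at $f_j$ and $f_k$. The same
applies to $Y$. Hence $J_A/I$ is zero below degree $(2,2,2,2)$, and in that
degree it embeds in the nine-dimensional space
$\Sym_2(W_{jk})\otimes\Sym_2(W_{lm})$.

By Lemma~\ref{lem:cramer}, we have $x^{jk}_i(u)^*=\ell_i(X)\,X$ for linear
forms $\ell_i$ with no common zero off the line through $f_j$ and $f_k$. Two of
them are therefore independent. Likewise $x^{lm}_r(v)^*=\ell'_r(Y)\,Y$. The
embedding sends \eqref{eq:polarized} to $\ell_i\ell_{i'}\ell'_r\ell'_{r'}$, so
it is onto.

Now $I$ is generated by polynomials in $u$ alone or in $v$ alone, so it has no
minimal generator of degree $(2,2,2,2)$. The minimal generators of $J_A$ in
that degree thus form a basis of this nine-dimensional piece of $J_A/I$. Modulo
$I$, their span contains the octics \eqref{eq:octics} of the same degree, and
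Theorem~\ref{thm:main} applies.
\end{proof}

We close with other constraints on two world points. Let $Q$ be any
bihomogeneous form of degree $(d,e)$ with $d,e\geq1$, such that no
$Q(f_j,\,\cdot\,)$ and no $Q(\,\cdot\,,f_j)$ is identically zero. Then
Theorem~\ref{thm:main} holds with the same proof, the equations
\eqref{eq:octics} now having degree $(d,d,e,e)$. Equations of this kind are
proposed for all irreducible $Q$ in \cite[Theorem~10]{JKSW}. However, the
condition at the focal points cannot be dropped.

\begin{exmp}\label{ex:focal}
Let $Q=X_0Y_1-X_1Y_0$ and $A_1X=(X_0,X_1,X_2)^\top$, so that
$f_1=(0{:}0{:}0{:}1)$, and choose the other cameras generically. For each
$p\in\PP^2$, the tuple $w(p)=(p,A_2f_1,\ldots,A_nf_1)$ lies in $V_A$, being the
limit of $\phi_A(tp_0{:}tp_1{:}tp_2{:}1)$ as $t\to0$. All its back-projected
lines pass through $f_1$, and $Q(f_1,f_1)=0$. By Lemma~\ref{lem:cramer}, every
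polynomial $Q\bigl(x^{jk}_i(u),x^{lm}_r(v)\bigr)$ vanishes at
$u=w(1{:}0{:}0)$, $v=w(0{:}1{:}0)$. But $u_{10}v_{11}-u_{11}v_{10}$ is nonzero
at this point and zero on the image of $\psi_A$. So two views can triangulate
to a zero of $Q$ without lying in the closure of that image.
\end{exmp}

\end{document}
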